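\documentclass[12pt, leqno]{amsart}

\usepackage{amsfonts, amsthm, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathscr{E}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Short Proof of Izzo's Analytic Disc Theorem]{A Short Proof of Izzo's Analytic Disc Theorem for Uniform Algebras Generated by Real-Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Izzo's theorem that a nontrivial uniform algebra generated by real-analytic functions, whose maximal ideal space is a suitable compact subset of a real-analytic variety, admits an analytic disc. The argument takes place on a single manifold and involves no induction over singular sets. Its main tools are the Shilov idempotent theorem and the inverse function theorem.
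\end{abstract}

\maketitle

\section{Introduction}

For a compact Hausdorff space $X$, write $C(X)$ for the algebra of continuous complex-valued functions on $X$, with the supremum norm $\|\cdot\|_X$. A closed, point-separating subalgebra of $C(X)$ containing the constants is called a \emph{uniform algebra} on $X$. The most visible reason for such an algebra to be smaller than $C(X)$ is that all its members are holomorphic along some disc. In general there are other reasons, but Izzo \cite{izzo} proved that in the real-analytic setting there are none. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[\cite{izzo}, Theorem~1.1]\label{main}
Let $V$ be a real-analytic subvariety of an open set $\Omega\subset\R^n$, and let $K\subset V$ be a compact set whose boundary $\partial K$ relative to $V$ is a real-analytic subvariety of $V$. Suppose that $A$ is a uniform algebra on $K$ that has maximal ideal space $K$ and is generated by a family $\Phi$ of functions real-analytic on $K$. If $A\neq C(K)$, then $K$ contains an analytic disc.
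\end{theorem}

The terminology is that of \cite{izzo}. The family $\Phi$ may be infinite, and each of its members extends real-analytically to its own neighborhood of $K$ in $\R^n$. The hypothesis on the maximal ideal space says that each character of $A$ is evaluation at a point of $K$. An \emph{analytic disc} in $K$ is a continuous injection $\sigma$ of the open unit disc $D\subset\C$ into $K$ such that $g\circ\sigma$ is holomorphic for all $g\in A$.

Theorem~\ref{main} grew out of the peak point theorems of Anderson, Izzo, and Wermer \cite{aiw1, aiw2, ai1}. As explained in \cite{izzo}, it implies the most general of these \cite{ai1}, the localization theorem of Anderson and Izzo \cite{ai2}, and, together with a theorem of Diederich and Fornaess \cite{df}, an approximation theorem of Stout \cite{stout}.

The proof in \cite{izzo} shrinks the essential set of $A$ by nested inductions over filtrations of $V$ by singular and exceptional sets. Besides the dimension theory of real-analytic varieties, it draws on Izzo's approximation theorem for manifolds \cite{izzo_manifolds}, the Baouendi--Treves approximation theorem \cite{bt}, and Bishop's theorem on attached discs \cite{bishop}. Samuelsson and Wold \cite{sw} gave a short proof of Izzo's approximation theorem, using a result of Manne \cite{manne}, the Arens--Calder\'on lemma, and the solution of a Cousin problem with estimates. None of these results is assumed here.

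From \cite{izzo} we keep the idea of working with Bear's essential set \cite{bear}, and the distinction between generators of full and of deficient rank. Theorem~\ref{main} will be derived from the following statement. In it, a \emph{real-analytic variety} is a subset of $\R^n$ that, near each of its own points, is the common zero set of finitely many real-analytic functions.

\begin{theorem}\label{local}
Let $K\subset\R^n$ be compact, and suppose that $A$ is a uniform algebra on $K$ that has maximal ideal space $K$ and is generated by a family $\Phi$ of functions real-analytic on $K$. If some nonempty relatively open subset of the essential set of $A$ lies in a real-analytic variety $\Sigma\subset K$, then $K$ contains an analytic disc.
\end{theorem}

Three changes account for the simplification. First, the filtrations are replaced by one choice: a manifold of least dimension containing an open piece of the essential set (Lemma~\ref{manifold}). Second, the passage from local to global approximation is made by truncating a power series supplied by the Shilov idempotent theorem (Lemma~\ref{cutoff}). Third, the disc is obtained from one equation in the Wiener algebra, and the identity theorem in a real parameter takes the place of CR approximation (Lemma~\ref{loop}).

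Several of the devices involved are borrowed. Differentiating a function until its zero set becomes a hypersurface is an old trick; see for instance \cite{mityagin}. Lemma~\ref{cutoff} is a quantitative form of Rossi's local maximum modulus principle \cite{rossi}, and the auxiliary algebra in its proof is the analogue of a Laurent localization in non-Archimedean geometry. Lemma~\ref{fullrank} is a local version of the theorem of \cite{izzo_manifolds}, so only its proof is at issue; the Gaussian kernel used there comes from \cite{bt} (see also \cite{manne}). The equation in Lemma~\ref{loop} is a variant of Bishop's equation \cite{bishop}, which Hill and Taiani \cite{ht} treated by the implicit function theorem.

Section~\ref{prelims} contains the four lemmas, and Section~\ref{proofs} the proofs of the two theorems.

\section{Preliminaries}\label{prelims}

Beyond elementary analysis and Gelfand theory, we use two standard results.

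\smallskip
\noindent\emph{The Shilov idempotent theorem} \cite[Theorem~III.6.5]{gamelin}. If $Z$ is an open and closed subset of the maximal ideal space of a commutative unital Banach algebra, then the characteristic function $\chi_Z$ is the Gelfand transform of an element of the algebra.

\smallskip
\noindent\emph{The analytic inverse function theorem} \cite[Section~4.5]{toland}. If $\Psi$ is a real-analytic map from a neighborhood of $0$ in a real Banach space into that space, with $\Psi(0)=0$ and $\Psi'(0)$ the identity, then $\Psi$ has a real-analytic local inverse at $0$.
\smallskip

Submanifolds of $\R^n$ are embedded and of pure dimension, but need not be closed. Dimension zero is allowed throughout, with $\R^0$ a point of unit mass.

\begin{lemma}\label{manifold}
Every nonempty set $S\subset\R^n$ has a nonempty relatively open subset $S_0$ that lies in a real-analytic submanifold $M$ of $\R^n$ with the following property. If $p\in S_0$, and $h$ is a real-analytic function on a neighborhood of $p$ in $M$ that vanishes on $S_0$ near $p$, then $h$ vanishes on $M$ near $p$.
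\end{lemma}

\begin{proof}
Consider the real-analytic submanifolds that contain a nonempty relatively open subset of $S$; one of them is $\R^n$. Let $M$ be one of least dimension, and let $S_0$ be such a subset contained in it.

Let $U$ be a coordinate neighborhood of $p$ in $M$, and let $h$ be a real-valued real-analytic function on $U$ that vanishes on $S_0\cap U$. Then $dh$ also vanishes on $S_0\cap U$. For otherwise $\{x\in S_0\cap U: dh(x)\neq0\}$ would be a nonempty relatively open subset of $S$ lying in the submanifold $\{x\in U: h(x)=0,\ dh(x)\neq 0\}$, whose dimension is $\dim M-1$. Repeating this with the partial derivatives of $h$, we find that the Taylor series of $h$ at $p$ is zero. For complex-valued $h$, take real and imaginary parts.
\end{proof}

\begin{lemma}\label{cutoff}
Let $B$ be a uniform algebra on $X$ with maximal ideal space $X$, and let $N\subset X$ be closed. If $\varphi\in B$ and $|\varphi|<1$ on the boundary of $N$ in $X$, then there are a constant $C$ and functions $c_k\in B$ such that
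\[
\sup_X|\chi_N\varphi^k-c_k|\leq C\qquad (k=1,2,\ldots).
\]
\end{lemma}

\begin{proof}
Let $Y=\{x\in X:|\varphi(x)|\geq1\}$. If $Y$ is empty, take $c_k=0$. Otherwise, consider the Banach algebra of power series $\sum_{j\geq0}b_j\tau^j$ with $b_j\in B$ and with finite norm $\sum\|b_j\|_X$. Its characters are the evaluations at the points $(x,\tau)\in X\times\overline D$. Hence its quotient by the closed ideal generated by $1-\varphi\tau$ has maximal ideal space $\{(x,1/\varphi(x)):x\in Y\}$, a copy of $Y$. Since $Y$ misses the boundary of $N$, the set $N\cap Y$ is open and closed in $Y$. The Shilov idempotent theorem therefore provides $b_j\in B$ with
\[
s:=\sum_{j\geq0}\|b_j\|_X<\infty\qquad\text{and}\qquad \sum_{j\geq0}b_j\varphi^{-j}=\chi_N\ \text{ on }Y.
\]
Put $c_k=\sum_{j=0}^k b_j\varphi^{k-j}\in B$. On $Y$ we have $|\chi_N\varphi^k-c_k|=\bigl|\sum_{j>k}b_j\varphi^{k-j}\bigr|\leq s$. Off $Y$ we have $|c_k|\leq s$ and $|\chi_N\varphi^k|\leq1$. So $C=s+1$ will do.
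\end{proof}

An \emph{annihilating measure} for a uniform algebra $B$ on $X$ is a regular complex Borel measure $\mu$ on $X$ with $\int g\,d\mu=0$ for all $g\in B$.

\begin{lemma}\label{fullrank}
Let $B$ be a uniform algebra on a compact set $X\subset\R^n$ with maximal ideal space $X$. Suppose that a neighborhood of the point $p$ in $X$ lies in an $m$-dimensional $C^1$ submanifold $M$, and that $f_1,\ldots,f_m\in B$ agree near $p$ with $C^1$ functions on $M$ for which $df_1\wedge\cdots\wedge df_m(p)\neq0$. Then some neighborhood of $p$ in $X$ meets the support of no annihilating measure for $B$.
\end{lemma}

\begin{proof}
Identify a neighborhood of $p$ in $M$ with an open subset of $\R^m$, so that $p=0$. We write $f=(f_1,\ldots,f_m)$ both for the map on $X$ and for its $C^1$ extension near $0$. After composing $f$ with a complex affine map, we may assume that $f(0)=0$ and that $f'(0)$ is the inclusion $\R^m\to\C^m$. Choose $\delta>0$ so small that $\|f'(x)-f'(0)\|\leq1/3$ for $|x|\leq\delta$, and that the part $N$ of $X$ in the coordinate ball $\{|x|\leq\delta\}$ is compact, with its boundary in $X$ contained in $\{|x|=\delta\}$.

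Let $Q(z)=z_1^2+\cdots+z_m^2$. For $|x|,|a|\leq\delta$, the real part of $f(x)-f(a)$ has length at least $\frac23|x-a|$, and the imaginary part has length at most $\frac13|x-a|$. Thus
\begin{equation}\label{gauss}
\re Q\bigl(f(x)-f(a)\bigr)\geq\tfrac13|x-a|^2 .
\end{equation}
For $a\in\R^m$ with $|a|\leq\delta$, factor $e^{-Q(f-f(a))}=\varphi\psi_a$, where
\[
\varphi=e^{\delta^2/4-Q(f)},\qquad \psi_a=e^{-\delta^2/4+Q(f)-Q(f-f(a))} .
\]
Both factors belong to $B$. By \eqref{gauss} with $a=0$, we have $|\varphi|<1$ on the boundary of $N$; let $C$ and $c_k$ be as in Lemma~\ref{cutoff}. As $a\to0$, the function $\psi_a$ tends to $e^{-\delta^2/4}$ uniformly on $X$. So there are $\theta<1$ and $\eta\in(0,\delta)$ with $\|\psi_a\|_X\leq\theta$ for $|a|<\eta$. Since $c_k\psi_a^k\in B$, every annihilating measure $\mu$ satisfies
\begin{equation}\label{decay}
\Bigl|\int_N e^{-kQ(f-f(a))}\,d\mu\Bigr|
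=\Bigl|\int_X(\chi_N\varphi^k-c_k)\,\psi_a^k\,d\mu\Bigr|
\leq C\theta^k\|\mu\|\qquad(|a|<\eta).
\end{equation}

Let $u$ be a continuous function on $\R^m$ with compact support in $\{|a|<\eta\}$, and for $x\in N$ set
\[
u_k(x)=k^{m/2}\int u(a)\,e^{-kQ(f(x)-f(a))}\,da .
\]
By \eqref{decay} and Fubini's theorem, $\int_N u_k\,d\mu=O(k^{m/2}\theta^k)\to0$. On the other hand, the substitution $a=x-y/\sqrt k$ turns $u_k(x)$ into an integral in $y$ whose integrand is bounded, by \eqref{gauss}, by $(\sup|u|)\,e^{-|y|^2/3}$. Hence the $u_k$ are uniformly bounded, and by dominated convergence they tend pointwise to $uJ$, where
\[
J(x)=\int_{\R^m}e^{-Q(f'(x)y)}\,dy .
\]
Therefore $\int_N uJ\,d\mu=0$ for every such $u$. The function $J$ is continuous, because $\re Q(f'(x)y)\geq|y|^2/3$, and $J(0)=\pi^{m/2}$. Decrease $\eta$ so that $J$ has no zeros in $\{|x|<\eta\}$. Then $\mu$ vanishes on $N\cap\{|x|<\eta\}$, a neighborhood of $p$ in $X$ that does not depend on $\mu$.
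\end{proof}

Let $\T$ be the unit circle. We regard the disc algebra as the algebra of continuous functions on $\T$ whose Fourier coefficients of negative index vanish, or equivalently, that extend continuously to $\overline D$ so as to be holomorphic on $D$.

\begin{lemma}\label{loop}
Let $\Phi$ be a family of real-analytic functions on an open neighborhood $\Delta$ of $0$ in $\R^m$. Let $f_1,\ldots,f_r\in\Phi$, where $0\leq r<m$, satisfy $df_1\wedge\cdots\wedge df_r(0)\neq0$. Suppose that for each $g\in\Phi$ the form $dg\wedge df_1\wedge\cdots\wedge df_r$ vanishes on some neighborhood of $0$. Then there is a nonconstant continuous map $\gamma:\T\to\Delta$ such that $g\circ\gamma$ is in the disc algebra for every $g\in\Phi$.
\end{lemma}

\begin{proof}
We may assume that $f=(f_1,\ldots,f_r)$ vanishes at $0$. Extend $f$ holomorphically near $0$ in $\C^m$, and write $f(z)=Lz+h(z)$ with $L$ linear and $h(z)=O(|z|^2)$. The map $L:\C^m\to\C^r$ is onto and $r<m$, so $L$ has a linear right inverse $R$, and there is a vector $c\neq0$ with $Lc=0$.

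Let $W$ be the Wiener algebra of absolutely convergent Fourier series in the variable $\zeta\in\T$. Let $P$ be the bounded projection on $W$ that keeps the terms of negative index; on vectors it acts componentwise. Because $W$ is a Banach algebra, substitution into the power series of $h$ shows that
\[
\Psi(\gamma)=\gamma+2\re\bigl(RP(h\circ\gamma)\bigr)
\]
is real-analytic near $0$ in the real Banach space of maps $\gamma:\T\to\R^m$ with components in $W$, and that $\Psi(0)=0$ and $\Psi'(0)$ is the identity. By the inverse function theorem,
\[
\gamma_t=\Psi^{-1}\bigl(2t\re(c\bar\zeta)\bigr)
\]
is defined and real-analytic for $t$ in an open interval $I$ about $0$, and $\gamma_0=0$. Shrink $I$ so that each $\gamma_t$ takes its values in $\Delta$. By construction,
\[
\gamma_t=v_t+\overline{v_t},\qquad\text{where}\quad v_t=tc\bar\zeta-RP(h\circ\gamma_t)
\]
has only terms of negative index. Thus $\gamma_t$ has mean zero. For $t\neq0$ it is not identically zero, and so it is nonconstant. Moreover $P\gamma_t=v_t$, whence
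\[
P(f\circ\gamma_t)=Lv_t+P(h\circ\gamma_t)=0 .
\]
So the components of $f\circ\gamma_t$ are in the disc algebra.

Now fix $g\in\Phi$, and extend it holomorphically to a neighborhood of $\Delta$ in $\C^m$. Complete $f_1,\ldots,f_r$ to a system of holomorphic coordinates at $0$. The identity $dg\wedge df_1\wedge\cdots\wedge df_r=0$ persists near $0$ in $\C^m$, where it says that $g$ is independent of the added coordinates. Hence $g=G\circ f$ near $0$, with $G$ holomorphic on a polydisc centered at $0$ in $\C^r$. For small $t$, the holomorphic extension of $f\circ\gamma_t$ maps $\overline D$ into this polydisc, by the maximum principle. Then $g\circ\gamma_t=G\circ f\circ\gamma_t$ is in the disc algebra, that is,
\begin{equation}\label{moments}
\int_{\T}g(\gamma_t(\zeta))\,\zeta^j\,d\zeta=0\qquad(j=0,1,2,\ldots).
\end{equation}

How small $t$ must be depends, so far, on $g$. But each integral in \eqref{moments} is a real-analytic function of $t\in I$. Indeed, near any $t_1\in I$, the map $\gamma_t$ is given by a power series in $t-t_1$ that converges uniformly on $\T$, and this series extends the integral holomorphically to complex $t$ near $t_1$. By the identity theorem, \eqref{moments} holds for all $t\in I$. Since $I$ does not depend on $g$, we may take $\gamma=\gamma_t$ for any nonzero $t\in I$.
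\end{proof}

We close this section by recalling two standard facts about the \emph{essential set} $\E$ of a uniform algebra $A$ on a compact set $K\subset\R^n$. This set is the closure of the union of the supports of the annihilating measures for $A$. First, by the Hahn--Banach theorem, $A$ contains every continuous function that vanishes on $\E$. In particular, $\E$ is nonempty if $A\neq C(K)$. Second, if $\E$ is nonempty and $A$ has maximal ideal space $K$, then the closure $B$ of $A|\E$ in $C(\E)$ has maximal ideal space $\E$. Indeed, a character of $B$ induces a character of $A$, which is evaluation at a point $x\in K$ with $|g(x)|\leq\|g\|_{\E}$ for all $g\in A$. Taking $g=\operatorname{dist}(\cdot,\E)$ gives $x\in\E$.

\section{Proof of Theorems~\ref{main} and~\ref{local}}\label{proofs}

We begin with the deduction of Theorem~\ref{main} from Theorem~\ref{local}. Since $A\neq C(K)$, the essential set $\E$ is nonempty. If $\E\subset\partial K$, apply Theorem~\ref{local} with $\Sigma=\partial K$. Otherwise apply it with $\Sigma=K\setminus\partial K$. This set is open in $V$, so it is a real-analytic variety, and it meets $\E$ in a nonempty relatively open set.

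\begin{proof}[Proof of Theorem~\ref{local}]
Let $S\subset\Sigma$ be a nonempty relatively open subset of $\E$, and take $S_0$ and $M$ as in Lemma~\ref{manifold}. Set $m=\dim M$. The local defining functions of $\Sigma$ vanish on $S_0$, so by that lemma $M$ is contained in $\Sigma$ near each point of $S_0$. Replacing $M$ by a neighborhood of $S_0$ in $M$, we may assume that $M\subset K$. Every member of $\Phi$ then restricts to a real-analytic function on $M$, and differentials will be taken on $M$.

Let $r$ be the maximum, over $q\in S_0$, of the dimension of the complex linear span of $\{dg(q):g\in\Phi\}$. Choose $p\in S_0$ and $f_1,\ldots,f_r\in\Phi$ with $df_1\wedge\cdots\wedge df_r(p)\neq0$.

Suppose that $r=m$. Then Lemma~\ref{fullrank} applies at $p$ to the closure $B$ of $A|\E$, because $B$ has maximal ideal space $\E$ and $S_0\subset M$ is a neighborhood of $p$ in $\E$. Each annihilating measure for $A$ is carried by $\E$ and annihilates $B$. So some neighborhood of $p$ in $\E$ misses the supports of all these measures, contrary to the definition of $\E$.

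Thus $r<m$. For each $g\in\Phi$, the form $dg\wedge df_1\wedge\cdots\wedge df_r$ vanishes at every point of $S_0$, by the maximality of $r$. By Lemma~\ref{manifold}, applied to its coefficients in a chart, it vanishes on $M$ near $p$. Lemma~\ref{loop} now yields a nonconstant continuous map $\gamma:\T\to M\subset K$ such that $g\circ\gamma$ is in the disc algebra for every $g\in\Phi$, and therefore for every $g\in A$.

For $\lambda\in\overline D$, the functional that sends $g\in A$ to the value at $\lambda$ of the holomorphic extension of $g\circ\gamma$ is a character of $A$. It is thus evaluation at a point $\sigma(\lambda)\in K$. For each $g\in A$, the function $g\circ\sigma$ is continuous on $\overline D$, holomorphic on $D$, and equal to $g\circ\gamma$ on $\T$. Since the functions in $A$ determine the topology of $K$, the map $\sigma$ is continuous. Since they separate points and $\gamma$ is nonconstant, some $g\circ\sigma$ is nonconstant on $D$. That function is injective on some small open disc in $D$, and hence so is $\sigma$. The restriction of $\sigma$ to this disc, reparametrized by $D$, is an analytic disc in $K$.
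\end{proof}

Finally, we note that Theorem~\ref{local} gives the conclusion of Theorem~\ref{main} whenever the compact set $K\subset\R^n$ is a countable union of real-analytic varieties, for example when $K$ is semianalytic. Each of these varieties is locally closed, hence a countable union of compact sets. So if $\E$ is nonempty, the Baire category theorem shows that one of them contains a nonempty relatively open subset of $\E$.

\end{document}
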